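# Weighted Packet Scheduling in Multi-Queue FIFO Switches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online buffer management in the multi-queue model of Azar and Richter (STOC 2003), where packets of arbitrary values wait in bounded FIFO queues that share one output. To our knowledge, the best competitive ratio for this problem has been $3$ since 2004. We let every queue compute a bid and serve the highest bidder. A bid that depends only on the current contents of a queue gives the ratio $1+1/\ln 2\approx 2.443$, and this analysis is tight. A bid that also depends on when the queue was last full improves the ratio to $(3+\sqrt3)/2\approx 2.366$. Both algorithms are deterministic, and both guarantees hold for all buffer sizes and under arbitrary service constraints. As an application, we reduce the ratio for CIOQ switches with FIFO queues from $7.47$ to $3+\sqrt3\approx 4.732$. On the negative side, we show that under service constraints no algorithm that admits packets greedily is $2.31$-competitive.

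## 1 Introduction

A network switch must decide which packets to keep and which to forward before it sees future traffic. The basic model for these decisions, studied by Kesselman et al. [18], is a single FIFO queue of bounded capacity. Packets with values arrive online, any stored packet may be discarded, and one packet leaves from the head in each step. The goal is to maximize the total value sent. *Greedy admission* accepts every packet and, on overflow, discards one of least value. It is $2$-competitive.

Azar and Richter [4] introduced the *multi-queue* model, in which $m$ such queues share one output. The algorithm must now also choose a queue to serve in each step. For unit values this choice is well understood: fractional matching gives a ratio that tends to $e/(e-1)$ for large buffers [3], and no algorithm does better [7].

For arbitrary values, Azar and Richter gave a $4$-competitive algorithm [4]. They then showed that greedy admission is $3$-competitive when the queue with the most valuable head is served [5]. Itoh and Takahashi [14] refined this bound to $3-1/\alpha$ for values in $[1,\alpha]$. We know of no earlier bound below $3$ for unrestricted values.

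The difficulty comes from the FIFO order. A queue that is about to lose valuable packets needs service, but that service may be spent on cheap packets that stand in front of them. This leads to the following question.

> *Can a scheduler beat the ratio 3 by looking past the heads of the queues?*

We show that it can. In our first algorithm, **Rank-Bidding**, a queue of capacity $B$ bids a weighted average of the values it holds. The $k$-th largest value has weight proportional to $1/(2B-k)$. Let
$$h_B=\sum_{i=B}^{2B-1}\frac1i,$$
which decreases from $h_1=1$ to $\ln 2$.

**Theorem 1.** *If all capacities are at most $B$, Rank-Bidding is $(1+1/h_B)$-competitive, and $1+1/h_B<2.443$. For every $B$, this ratio is tight for Rank-Bidding as $m\to\infty$.*

In the tight instance, a queue keeps bidding long after an overflow, although it is no longer close to losing packets. This suggests a second question.

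> *Does it help to know how a queue reached its current state?*

Our second algorithm, **History-Bidding**, distinguishes the packets left over from the last time the queue was full from those that arrived later. It gives our main result.

**Theorem 2.** *History-Bidding is $\frac{3+\sqrt3}{2}$-competitive for any number of queues with any capacities.*

The analysis treats each queue separately. Hence the guarantees of Theorems 1 and 2 also hold under *service constraints*, where each step specifies which sets of queues may be served together. An input-queued switch, whose feasible sets are matchings, is one example.

The same analysis applies to combined input and output queued (CIOQ) switches. There, the best ratio we know for FIFO queues and arbitrary speedup is $7.47$, due to Kesselman, Kogan, and Segal [17].

**Theorem 3.** *There is a deterministic $(3+\sqrt3)$-competitive algorithm for CIOQ switches with FIFO queues, for any speedup and any capacities.*

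**Hardness Results.** Both of our algorithms use greedy admission, as does that of [5]. Under service constraints, Theorem 2 is within $0.06$ of the best ratio possible for such algorithms.

**Theorem 4.** *Under service constraints, no algorithm with greedy admission is $2.31$-competitive. This holds for randomized algorithms, and even if at most one queue may be served in each step.*

We do not determine the optimal ratio in the original model, to which Theorem 4 does not apply. The deterministic lower bound there is $2-1/m$ for $B=1$ [4]. The optimal deterministic ratio over all $m$ and $B$ therefore lies in $[2,\,2.367]$.

### 1.1 Further Related Work

For a single FIFO queue, discarding packets before an overflow helps. Englert and Westermann [10] obtained the ratio $\sqrt3$, and Kesselman, Mansour, and van Stee [19] proved a deterministic lower bound of $1.419$. Albers and Schmidt [2] studied multiple queues with unit values, and Kobayashi, Miyazaki, and Okabe [20] studied two values. For CIOQ switches, the first constant ratio for arbitrary speedup and values was $8$ [6], and the ratio $5.83$ is known when the queues need not be FIFO [1]. Goldwasser [12] surveys the area.

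We use several known techniques. Serving a feasible set of maximum weight is the MaxWeight principle of Tassiulas and Ephremides [21]. Splitting values by thresholds underlies the zero-one principle of [5]. Integrating a price over all thresholds is standard in online matching with free disposal [9, 11], where prices come from the online primal-dual method [8]. The upper-triangular instance is due to Karp, Vazirani, and Vazirani [16]. History-dependent prices, and hard instances that repeat an upper-triangular stage, appear in work on fully online matching [13, 15]. What is new here is the choice of bids and the accounting for service spent on cheap packets.

## 2 Preliminaries

There are $m$ FIFO queues, each with a positive integer capacity. The input is a sequence of *arrivals* and *steps*, with finitely many arrivals. An arrival brings a packet of positive value to a specified queue. An accepted packet joins the tail, and any packet may be discarded at any time.

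Step $t$ reveals a family $\mathcal F_t$ of sets of queues that is closed under taking subsets. The algorithm picks a set $A_t\in\mathcal F_t$ of nonempty queues and sends the head of each. We assume that every queue belongs to a feasible set in infinitely many steps, so that the buffers can be emptied. In the original multi-queue model, $\mathcal F_t$ consists of all sets of size at most one.

We write ALG and OPT for the algorithm and an optimal offline schedule, and also for the values they send. The algorithm is $\rho$-competitive if $\mathrm{OPT}\le\rho\cdot\mathbb E[\mathrm{ALG}]$ on every input. Let $O_t$ be the set served by OPT. We may assume that OPT accepts only packets that it later sends.

**Levels.** Fix a queue of capacity $B$ that uses greedy admission, and fix a level $w\ge0$. A packet is *heavy* if its value exceeds $w$, and *light* otherwise. Let $y$ be the number of heavy packets in ALG's queue. An arrival has one of three effects.

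- A light arrival leaves the heavy packets untouched.
- A heavy arrival at $y<B$ increases $y$ by one, and discards a light packet if the queue is full. We call it a *gain*.
- A heavy arrival at $y=B$ leaves the queue full of heavy packets.

Let $N$ be the number of gains. If ALG eventually empties the queue, it sends exactly $N$ heavy packets from it.

**Bids.** A *bidding rule* maintains online, for every level $w$, a number $b_w\in[0,1]$ that is zero when $y=0$. The *bid* of the queue is $\int_0^\infty b_w\,dw$. We write $\mathrm{bid}_t(S)$ for the total bid of a set $S$ of ALG's queues just before step $t$.

Our multi-queue algorithms use greedy admission and pick $A_t\in\mathcal F_t$ to maximize $\mathrm{bid}_t(A_t)$. Ties are broken in favor of serving more nonempty queues. Some packet is therefore sent whenever one can be, and all queues are eventually emptied.

For a fixed queue and level we drop the subscript $w$ and define the *cost*
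$$C=\sum_{\text{sends of ALG}} b\;+\sum_{\text{heavy sends of OPT}}(1-b).\tag{1}$$
Here $b$ is evaluated just before the step. Within a step, we regard OPT as sending first. A rule is *$\rho$-bounded* if $C\le\rho N$ for every level, every input, and every choice of the sets $A_t$ that eventually empties the queue.

**Lemma 5.** *Suppose that all queues use greedy admission and $\rho$-bounded rules, and that they are eventually emptied. Let $V$ and $V^*$ be the values that ALG and OPT send from them. Then*
$$V^*\le\rho V+\sum_t\bigl(\mathrm{bid}_t(O_t)-\mathrm{bid}_t(A_t)\bigr).\tag{2}$$
*In particular, serving a feasible set of maximum bid is $\rho$-competitive.*

*Proof.* Fix a queue and a level. Since $b\ge0$ and $C\le\rho N$, the number of heavy sends of OPT is at most
$$\rho N+\sum_{\text{all sends of OPT}}b-\sum_{\text{sends of ALG}}b .$$
Integrating over $w$ and summing over the queues gives (2). If $A_t$ maximizes the bid, every term of the sum in (2) is nonpositive, because $O_t\in\mathcal F_t$. ∎

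## 3 Tight Analysis for the Rank-Bidding Algorithm

For a queue of capacity $B$, let
$$p_k=\frac{1}{h_B\,(2B-k)}\quad(1\le k\le B),\qquad \beta(y)=\sum_{k=1}^y p_k .$$
The weights $p_k$ increase with $k$, and we have $\beta(0)=0$ and $\beta(B)=1$. Rank-Bidding uses the rule $b=\beta(y)$. If the queue holds values $v_1\ge\dots\ge v_B$, padded with zeros, its bid is $\sum_k p_kv_k$.

### 3.1 Upper Bound on the Competitive Ratio

Since $h_B$ decreases with $B$, Lemma 5 and the next lemma give the guarantee in Theorem 1.

**Lemma 6 (Positive Part of Theorem 1).** *The rule $b=\beta(y)$ is $(1+1/h_B)$-bounded.*

*Proof.* For a packet $q$ in ALG's queue, let $c(q)$ be the number of heavy packets at or behind $q$. Let $o$ be the number of heavy packets in OPT's queue. Define
$$\Phi=\sum_{q}\beta(c(q)),\qquad \Psi=o+(B-o)\,\beta(y).$$
Both are nonnegative and initially zero. It suffices to show that $C+\Phi+\Psi$ grows by at most $1+1/h_B$ at a gain and does not grow otherwise.

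*Case 1: OPT sends a heavy packet.* The cost grows by $1-\beta(y)$, and $\Psi$ falls by the same amount.

*Case 2: ALG sends a packet.* The cost grows by $\beta(y)$. The head has $c(q)=y$, and no other count changes, so $\Phi$ falls by $\beta(y)$. The term $\Psi$ does not grow.

*Case 3: an arrival that is not a gain.* A light packet joins with $c(q)=0$, and discarding a light packet only removes a term of $\Phi$. A heavy arrival at $y=B$ leaves $\Phi=\sum_{i=1}^B\beta(i)$ and $\Psi=B$.

*Case 4: a gain that raises the count from $y-1$ to $y$.* The total contribution of the heavy packets to $\Phi$ grows by $\beta(y)$. At most $B-y$ light packets remain. The count of each rises by one to at most $y$, so its term grows by at most $p_y$.

The change of $y$ adds at most $Bp_y$ to $\Psi$. If OPT accepts the packet, $\Psi$ grows by a further $1-\beta(y)$. The total increase is at most
$$\beta(y)+(B-y)p_y+Bp_y+1-\beta(y)=1+(2B-y)p_y=1+1/h_B .\qquad∎$$

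### 3.2 A Matching Lower Bound

The following instance is in the original multi-queue model.

**Hard Instance.** Fix $\varepsilon\in(0,1)$. There are $n$ main queues and $B$ auxiliary queues $a_1,\dots,a_B$, all of capacity $B$.

1. Every main queue receives $B-1$ packets of value $\varepsilon$.
2. For $y=1,\dots,B-1$, go through the main queues in order. Each receives one packet of value $1$, and this arrival is followed by one step.
3. Every main queue receives $B$ packets of value $1$.
4. For $y=B,\dots,1$, run *phase $y$*: while some main queue of ALG holds $y$ packets, give $B$ packets of value $(1-\varepsilon)\beta(y)$ to $a_y$ and perform one step.
5. Perform steps until all queues are empty.

The algorithm is deterministic, so this describes a fixed input.

**Lemma 7 (Hardness Part of Theorem 1).** *As $n\to\infty$ and $\varepsilon\to0$, the ratio of Rank-Bidding on this instance tends to $1+1/h_B$.*

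*Proof.* We claim that at the start of iteration $y$ of part 2, every main queue holds $B-y$ packets of value $\varepsilon$ followed by $y-1$ packets of value $1$. This is true for $y=1$. During iteration $y$, the queue that has just received a packet is the only full one, and no queue has more packets of value $1$. It therefore has the unique highest bid, and it sends a packet of value $\varepsilon$. The claim follows by induction.

After part 3, every main queue holds $B$ packets of value $1$, and ALG has sent none of that value. Throughout phase $y$, some main queue bids $\beta(y)$. Hence neither $a_y$ nor a main queue with fewer than $y$ packets is served. The phase thus serves each main queue exactly once and lasts at least $n$ steps. Queue $a_y$ receives nothing afterwards, so it contributes at most $B$ to ALG. Therefore
$$\mathrm{ALG}\le(1+\varepsilon)nB+B^2 .$$

An offline schedule can send each packet of part 2 on arrival, keep the packets of part 3 until part 5, and serve $a_y$ throughout phase $y$. This gives
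$$\mathrm{OPT}\ge n(2B-1)+(1-\varepsilon)\,n\sum_{y=1}^B\beta(y).$$
Finally,
$$\sum_{y=1}^B\beta(y)=\sum_{k=1}^B p_k\bigl((2B-k)-(B-1)\bigr)=\frac{B}{h_B}-(B-1).$$
The quotient of the two bounds tends to $1+1/h_B$, which matches Lemma 6. ∎

## 4 Improved Competitive Ratio beyond Rank-Bidding

In part 4 of the hard instance, ALG loses the sum of the bids that a main queue makes while it drains. We would like these bids to fall faster. At the same time, a new arrival should raise the bid, since it may be the start of another overflow. We achieve both by treating old and new packets differently.

### 4.1 The History-Bidding Algorithm

For a queue of capacity $B$, let
$$L=(\sqrt3-1)B,\qquad \rho=\frac{3+\sqrt3}{2}.$$
The number $L$ need not be an integer. We use these constants through the identities
$$1+\frac BL=\rho,\qquad 2B+\frac L2=\rho B.\tag{3}$$

At each level we keep a counter $r$, initially $0$. After an arrival that leaves $y=B$, we set $r=B$. After ALG sends any packet from the queue, we replace $r$ by $\max\{r-1,0\}$.

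No heavy packet is discarded while $y<B$. Hence the first $r$ packets of the queue are exactly those left over from the last moment at which $y=B$. We call them *old*, and we call the other $y-r$ heavy packets *new*. History-Bidding uses the rule
$$b=\min\left\{1,\ \frac{\bigl(r-(B-L)\bigr)^++(y-r)}{L}\right\}=\min\left\{1,\ \frac{y-\min\{r,\,B-L\}}{L}\right\}.\tag{4}$$
Up to the cap of $1$, every heavy packet adds $1/L$ to $b$, except that the last $B-L$ old packets add nothing.

We have $b=1$ when $y=B$, and $b=0$ when $y=0$. An arrival never decreases $b$, and a send decreases it by at most $1/L$. As functions of $w$, both $y$ and $r$ are nonincreasing with values in $\{0,\dots,B\}$. A queue can therefore compute its bid from $O(B)$ stored breakpoints.

### 4.2 Analysis of History-Bidding

Fix a queue and a level. A *period* is a maximal stretch of time during which $y<B$. It includes the send of ALG that opens it and the gain that closes it, when these exist.

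The *initial* period starts with both ALG's and OPT's queues empty. The *final* period is never closed, and ALG empties its queue during it. The two coincide if $y$ never reaches $B$. A period is *short* if it is neither initial nor final and ALG sends fewer than $B$ packets in it. All other periods are *long*.

Every gain and every send of ALG belongs to exactly one period. A send of OPT outside the periods costs nothing, since $b=1$ there. We can therefore bound the cost (1) one period at a time. Note that every heavy arrival within a period is a gain.

**Lemma 8.** *A short period with $n$ gains costs at most $\rho n$.*

*Proof.* Every packet that ALG sends in the period is old, and hence heavy. Since $y$ starts and ends at $B$, ALG makes exactly $n$ sends.

Consider a heavy packet that OPT sends in the period. Let $b_0$ be the value of $b$ just after the packet arrived. If it arrived before the period, let $b_0=1$, which is the value just before the opening send. The cost of the packet is at most $1-b_0$ plus the sum of all decreases of $b$ during its stay in the period.

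Each send of ALG decreases $b$ by at most $1/L$, and OPT holds at most $B$ packets at that moment. Thus the cost of the period is at most
$$\sum_{\text{sends of ALG}}b_{\text{before}}+\sum_{\text{gains}}(1-b_{\text{after}})+\frac{nB}{L}.$$

Pair each send that lowers the count from $y$ to $y-1$ with the next gain that restores it to $y$. This is a bijection between sends and gains. If $y=B$, then $b_{\text{after}}=1$. If $y<B$, then $r$ has not increased between the two events, and the second form of (4) gives $b_{\text{after}}\ge b_{\text{before}}$.

Each pair therefore contributes at most $1$. The cost is at most $n+nB/L$, which equals $\rho n$ by (3). ∎

In a long period, call a heavy packet of ALG *transient* if it both arrives and is sent within the period. Call it *lasting* if it arrives within the period and is in the queue when the period closes. All old packets are sent during a long period. Hence a long period has exactly $B$ lasting packets, unless it is final, in which case it has none.

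**Lemma 9.** *A long period with $M$ transient packets costs at most*
$$\rho M+\Bigl(B+\frac L2+1\Bigr)\cdot\mathbf 1[\text{not initial}]+(B-1)\cdot\mathbf 1[\text{not final}].$$

*Proof.* Let $s$ and $f$ be the current numbers of transient and lasting packets in ALG's queue, and let $\varphi(f)=\min\{1,f/L\}$. At every step of the period we have $y-r=s+f$, so (4) gives
$$\varphi(f)\ \le\ b\ \le\ \frac{(r-(B-L))^+}{L}+\frac sL+\varphi(f).\tag{5}$$
We bound the sends of ALG using the three terms on the right. We group the heavy sends of OPT by the packet sent.

*Packets from before the period.* There are none if the period is initial. Otherwise OPT starts with at most $B$ packets, which cost at most $B$. The first term of (5), summed over the sends of ALG, is
$$\sum_{j=0}^{B-1}\frac{(L-j)^+}{L}\le1+\int_0^L\frac{L-x}{L}\,dx=1+\frac L2 .$$

*Transient packets.* By the FIFO order, a packet is in the queue during at most $B$ sends of ALG, including its own. The second term of (5) therefore sums to at most $MB/L$. OPT's sends of these packets cost at most $M$. The total is at most $\rho M$ by (3).

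*Lasting packets.* There are none if the period is final. Otherwise, consider the $j$-th last send of ALG in the period, and suppose that $f>0$ at that moment. The last $j$ packets sent in the period all leave while a lasting packet that is already present stays. So they are all in the queue, ahead of that packet, and $f\le B-j$. Hence the third term of (5) sums to at most $\sum_{c=1}^{B-1}\varphi(c)$.

After the $c$-th lasting packet arrives, we have $b\ge\varphi(c)$ for the rest of the period. If OPT sends this packet in the period, the cost is at most $1-\varphi(c)$. The lasting packets thus account for at most
$$\sum_{c=1}^{B-1}\varphi(c)+\sum_{c=1}^{B}\bigl(1-\varphi(c)\bigr)=B-\varphi(B)=B-1 .$$
Adding the three bounds proves the lemma. ∎

*Proof of Theorem 2.* The initial and final periods are long. So if there are $K+1$ long periods, exactly $K$ are not initial and exactly $K$ are not final. Let $M$ be their total number of transient packets. They contain $M+KB$ gains. By Lemma 9 and (3), their total cost is at most
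$$\rho M+K\Bigl(2B+\frac L2\Bigr)=\rho\,(M+KB).$$
Adding the short periods by Lemma 8 gives $C\le\rho N$. The rule (4) is therefore $\rho$-bounded, and Lemma 5 completes the proof. ∎

## 5 Improved Competitive Ratio for CIOQ Switches

A CIOQ switch has a FIFO input queue $Q_{ij}$ for each input port $i$ and output port $j$. It also has a FIFO output queue $Q_j$ for each $j$. A time slot consists of arrivals to the input queues, then $S$ transfer cycles, and then one transmission from the head of each output queue. The number $S$ is the *speedup*.

In a cycle, the algorithm picks a matching between input and output ports. It moves the head of $Q_{ij}$ to $Q_j$ for each matched pair. Packets may be discarded from any queue, and only transmitted packets count.

**The Algorithm.** All queues use greedy admission, and every nonempty output queue transmits in every slot. The input queues bid by (4).

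Before a cycle, let $\mu_j$ be the least value in $Q_j$ if $Q_j$ is full, and $0$ otherwise. Let $\ell_{ij}$ be the minimum of $\mu_j$ and the value of the head of $Q_{ij}$, with $\ell_{ij}=0$ if $Q_{ij}$ is empty. This is the value that a transfer along $(i,j)$ would cause to be discarded. With $\rho=(3+\sqrt3)/2$, the algorithm picks a maximum-weight matching for the weights
$$\mathrm{bid}(Q_{ij})-\rho\,\ell_{ij}.$$
Ties are broken in favor of more transfers.

When the output queues are empty, all weights are nonnegative, so some waiting packet is transferred. Hence the switch is eventually emptied.

We may assume that OPT admits only packets that it transmits. We may also assume that its output queues never idle, since transmitting earlier only frees space. Let $A_t$ and $O_t$ be the matchings of ALG and OPT in cycle $t$. A superscript $t$ marks a value in ALG's switch just before that cycle.

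**Lemma 10.** $\displaystyle\sum_t\sum_{(i,j)\in O_t}\mu_j^t\le\mathrm{ALG}$.

*Proof.* Let $D$ be the capacity of $Q_j$. Suppose that OPT moves a packet into $Q_j$ in slot $\tau$, at a moment when $\mu_j=\mu>0$. OPT transmits this packet in one of the slots $\tau,\dots,\tau+D-1$.

We claim that ALG transmits a packet of value at least $\mu$ from $Q_j$ in each of these slots. It suffices to show that after $k<D$ transmissions, the first $D-k$ packets of ALG's queue have value at least $\mu$. This holds at the start and is preserved by a transmission. Discarding a packet of value below $\mu$ does not affect these packets. Discarding a packet of value at least $\mu$ leaves $D$ packets of value at least $\mu$. The claim follows.

Charge $\mu$ to the packet that ALG transmits from $Q_j$ in the slot in which OPT transmits its packet. No packet of ALG is charged twice. ∎

*Proof of Theorem 3.* Apply (2) to the input queues, with cycles as steps. Here $V^*=\mathrm{OPT}$ and
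$$\mathrm{ALG}=V-\sum_t\sum_{(i,j)\in A_t}\ell^t_{ij}.$$
Since $A_t$ has maximum weight,
$$\mathrm{bid}_t(O_t)-\mathrm{bid}_t(A_t)\le\rho\sum_{(i,j)\in O_t}\ell_{ij}^t-\rho\sum_{(i,j)\in A_t}\ell_{ij}^t .$$
Using $\ell_{ij}^t\le\mu_j^t$ and Lemma 10, we obtain
$$\mathrm{OPT}\le\rho\,\mathrm{ALG}+\rho\sum_t\sum_{(i,j)\in O_t}\mu_j^t\le2\rho\,\mathrm{ALG}=(3+\sqrt3)\,\mathrm{ALG}.\qquad∎$$

## 6 Hardness for Greedy Admission

This section proves Theorem 4. The algorithm discards packets only as greedy admission prescribes, but its scheduling is arbitrary and may be randomized. Each step names a set of *eligible* queues, at most one of which may be served.

**Hard Instance.** Fix $\varepsilon\in(0,1)$ and integers $B$ and $R$. There are $m$ queues of capacity $B$, where $m$ is a multiple of $7^R$. Light packets have value $\varepsilon$ and heavy packets have value $1$.

1. *Filling.* Treat the queues one at a time. A queue first receives $B-1$ light packets. Then, $B-1$ times, it receives one heavy packet and is the only eligible queue for one step. Finally it receives $B$ heavy packets.
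2. *Rounds.* There are $R$ rounds, and all queues take part in the first. In a round with $n$ participants, order them uniformly at random as $q_1,\dots,q_n$, and let $k=3n/7$. For $i=1,\dots,k$, perform a *block* of $B$ steps with eligible set $\{q_i,\dots,q_n\}$, and then give $B$ heavy packets to $q_i$. The queues $q_1,\dots,q_k$ take part in the next round.
3. *Draining.* All queues are eligible from now on.

The distribution of the instance does not depend on the algorithm.

*Proof of Theorem 4.* Let $n_r=(3/7)^{r-1}m$ be the number of participants in round $r$. During filling, an offline schedule sends $B-1$ heavy packets from each queue and stores $B$ more. In block $i$ of a round it empties $q_i$, which is then refilled. Hence
$$\mathrm{OPT}\ge m(2B-1)+\frac37\,B\sum_{r=1}^R n_r .$$

We next count the gains of ALG. For $1\le i\le B-1$, a queue holds at least $B-i$ light packets after its $i$-th heavy arrival. Indeed, an overflow at that arrival leaves exactly $B-i$ light packets. Without an overflow, at most one light packet has left since the previous arrival. The light packets are at the front, so ALG sends no heavy packet during filling. It makes exactly $B$ gains per queue in that part.

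Every participant of a round starts it full of heavy packets. The number of gains when $q_i$ is refilled is thus the number of packets sent from $q_i$ in that round.

During block $i$, the order of the eligible queues is uniform given everything ALG has seen. So a queue served in this block is among $q_i,\dots,q_k$ with probability $(k-i+1)/(n-i+1)$. The expected number of gains in the round is at most
$$B\sum_{i=1}^k\frac{k-i+1}{n-i+1}=B\Bigl(k-(n-k)\sum_{j=n-k+1}^{n}\frac1j\Bigr)=Bn\Bigl(\frac37-\frac47\ln\frac74+o(1)\Bigr),$$
where $o(1)$ vanishes as $n\to\infty$. The light packets contribute at most $\varepsilon mB$ in total.

Let $m\to\infty$ and then $R\to\infty$, so that $\sum_r n_r/m\to7/4$. Then let $B\to\infty$ and $\varepsilon\to0$. The resulting lower bound on the competitive ratio tends to
$$\frac{2+\frac34}{1+\frac34-\ln\frac74}=\frac{11}{7-4\ln(7/4)}>2.3101 .$$
For suitable finite parameters, some input in the support of the distribution therefore satisfies $\mathrm{OPT}>2.31\cdot\mathbb E[\mathrm{ALG}]$. ∎

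## References

1. K. Al-Bawani, M. Englert, and M. Westermann. Online packet scheduling for CIOQ and buffered crossbar switches. *Algorithmica*, 2018.
2. S. Albers and M. Schmidt. On the performance of greedy algorithms in packet buffering. *SIAM Journal on Computing*, 2005.
3. Y. Azar and A. Litichevskey. Maximizing throughput in multi-queue switches. *Algorithmica*, 2006.
4. Y. Azar and Y. Richter. Management of multi-queue switches in QoS networks. *STOC*, 2003.
5. Y. Azar and Y. Richter. The zero-one principle for switching networks. *STOC*, 2004.
6. Y. Azar and Y. Richter. An improved algorithm for CIOQ switches. *ACM Transactions on Algorithms*, 2006.
7. M. Bienkowski. An optimal lower bound for buffer management in multi-queue switches. *SODA*, 2011.
8. N. Buchbinder, K. Jain, and J. Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. *ESA*, 2007.
9. N. R. Devanur, Z. Huang, N. Korula, V. S. Mirrokni, and Q. Yan. Whole-page optimization and submodular welfare maximization with online bidders. *ACM Transactions on Economics and Computation*, 2016.
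10. M. Englert and M. Westermann. Lower and upper bounds on FIFO buffer management in QoS switches. *Algorithmica*, 2009.
11. M. Fahrbach, Z. Huang, R. Tao, and M. Zadimoghaddam. Edge-weighted online bipartite matching. *Journal of the ACM*, 2022.
12. M. H. Goldwasser. A survey of buffer management policies for packet switches. *SIGACT News*, 2010.
13. Z. Huang, Z. G. Tang, X. Wu, and Y. Zhang. Fractional fully online matching. arXiv:2607.23415, 2026.
14. T. Itoh and N. Takahashi. Competitive analysis of multi-queue preemptive QoS algorithms for general priorities. *IEICE Transactions on Fundamentals*, 2006.
15. Z. G. Tang and Y. Zhang. Improved bounds for fractional online matching problems. *EC*, 2024.
16. R. M. Karp, U. V. Vazirani, and V. V. Vazirani. An optimal algorithm for on-line bipartite matching. *STOC*, 1990.
17. A. Kesselman, K. Kogan, and M. Segal. Improved competitive performance bounds for CIOQ switches. *Algorithmica*, 2012.
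18. A. Kesselman, Z. Lotker, Y. Mansour, B. Patt-Shamir, B. Schieber, and M. Sviridenko. Buffer overflow management in QoS switches. *SIAM Journal on Computing*, 2004.
19. A. Kesselman, Y. Mansour, and R. van Stee. Improved competitive guarantees for QoS buffering. *Algorithmica*, 2005.
20. K. M. Kobayashi, S. Miyazaki, and Y. Okabe. Competitive buffer management for multi-queue switches in QoS networks using packet buffering algorithms. *SPAA*, 2009.
21. L. Tassiulas and A. Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. *IEEE Transactions on Automatic Control*, 1992.
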